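\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N_0}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
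\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Toric degenerations of semi-infinite flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every semi-infinite flag variety, complete or partial and of any Lie type, degenerates flatly to a normal toric variety. The polytope of the limit is cut out by explicit inequalities which come from the fundamental loop modules of the Langlands dual affine algebra. Its lattice points give a monomial basis in a global Weyl module. In type $A$ we obtain semi-infinite Gelfand--Tsetlin polytopes. They provide a degeneration of the complete flag variety that extends the Sottile--Sturmfels degenerations of all the Grassmannians at once.
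\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a simply connected simple complex group with Lie algebra $\fg$. For a dominant weight $\la$ let $W(\la)$ be the global Weyl module of the current algebra $\fg[z]$. The restricted duals form a ring
\[R=\bigoplus_{\la}W(\la)^*,\]
which is the multi-homogeneous coordinate ring of the semi-infinite flag variety of $G$. More generally, if $P$ is the parabolic subgroup defined by $\la$, then $\bQ_\la=\Proj\bigoplus_{N\ge0}W(N\la)^*$ is the semi-infinite version of $G/P$, see~\cite{BF,KNS,Kat}.

In finite dimension, Caldero~\cite{Ca} showed that every $G/P$ degenerates to the toric variety of a string polytope, and inequalities for these polytopes were found in~\cite{Li,BZ}. The semi-infinite toric degenerations that we know of in the literature all concern the Grassmannians of type $A$. The first is due to Sottile and Sturmfels~\cite{SS}. Feigin, Makhlin and Popkovich~\cite{FMP} identified its polytope and constructed a second one, and Makhlin~\cite{Mk} included both in an infinite family. For other flag varieties one has presentations of $R$ in types $A$ and $C$~\cite{FM,Md}, monomial bases in type $A$~\cite{CL}, and a path model with a standard monomial theory in all types~\cite{INS,KNS}. These do not produce a toric limit.

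The goal of this paper is to prove the semi-infinite counterpart of the theorems of Caldero and Berenstein--Zelevinsky for all $G$ and $P$. The construction depends on a \emph{semi-infinite word} $\bi=(i_1,i_2,\dots)$ in the affine simple reflections. For example, one may repeat a reduced word of a dominant translation infinitely many times. We attach to $\bi$ and $\la$ a convex set $\Pi_\bi(\la)$ of finitely supported real sequences (Definition~\ref{polytope}). It is the union of a chain of rational polytopes, each a face of the next. Its inequalities are indexed by trails in the fundamental loop modules of the Langlands dual affine algebra, so they are computed from finitely many finite-dimensional representations.

\begin{introthm}[cf.\ Theorem~\ref{main}, Corollaries~\ref{degen} and~\ref{schubert}]
For every $\fg$ and every semi-infinite word $\bi$, the ring $R$ has a sagbi degeneration to the semigroup ring of the pairs $(\la,a)$ with $a$ a lattice point of $\Pi_\bi(\la)$. Hence the normal toric variety of $\Pi_\bi(\la)$ is a flat degeneration of $\bQ_\la$. Every semi-infinite Schubert variety degenerates to the toric variety of a face of such a polytope.
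\end{introthm}

\begin{introthm}[cf.\ Corollary~\ref{basis}]
Let $F_i$ be the affine Chevalley generators and let $\bu_\la$ be the generator of $W(\la)$. The vectors $\cdots F_{i_2}^{a_2}F_{i_1}^{a_1}\bu_\la$, where $a$ runs over the lattice points of $\Pi_\bi(\la)$, form a basis in $W(\la)$.
\end{introthm}

For $\fg=\mathfrak{sl}_n$ the answer is elementary. Write $\la=\sum\la_j\omega_j$ and $N_j=\la_1+\dots+\la_j$. Call a doubly infinite increasing sequence of integers a \emph{path} if all of its steps equal $n-1$ or $n$.

\begin{introthm}[cf.\ Theorem~\ref{typeA}, Corollary~\ref{grass}]
For the word $i_k=k\bmod n$, the polytope $\Pi_\bi(\la)$ is unimodularly equivalent to the set of finitely supported mass distributions on the integers $k\ge2-n$ with the following two properties. The residue class of $j$ modulo $n-1$ has mass $N_j$, and any $n-p$ disjoint paths have total mass at most $N_p+\dots+N_{n-1}$ $(1\le j,p\le n-1)$. For every $\la=\omega_p$ this is the polytope of the Sottile--Sturmfels degeneration.
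\end{introthm}

The arguments of~\cite{SS,FMP,Mk} show that the Pl\"ucker coordinates form a sagbi basis. For our degenerations this fails in general (Example~\ref{five}). Following Caldero we use the dual canonical basis instead, in the coordinates of Nakashima and Zelevinsky~\cite{NZ}, which were interpreted as a valuation in~\cite{FN}. We express the inequalities as integrality conditions in the dual group. In finite type this point of view comes from~\cite{BZ}, geometric crystals~\cite{BK} and Mirkovi\'c--Vilonen cycles~\cite{BG}.

The difficulty specific to the semi-infinite case is that $W(\la)$ has infinitely many defining relations. They give infinitely many inequalities already in a fixed finite set of coordinates, so it is not even clear that the answer is polyhedral. The key step, Theorem~\ref{key}, replaces this infinite system by one condition at level zero for each fundamental weight.

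\section{Weyl modules and initial subalgebras}\label{prelim}

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ have the set of nodes $I$ and the set of dominant weights $P_+$. Let $\hat\fg$ be the untwisted affine algebra, with nodes $\hat I=I\cup\{0\}$, Cartan subalgebra $\hat\fh$, simple roots $\al_i$, coroots $\al_i^\vee$, null root $\delta$, generators $E_i,F_i$ and Weyl group $\hat W$. We choose the loop variable so that the $F_i$ generate $\hat\fn_-=\fn_-\oplus z\fg[z]$, and we set $U=U(\hat\fn_-)$. We view $\la\in P_+$ as a weight of level zero and put $\la_i=\pair{\la}{\al_i^\vee}$ for $i\in I$. Fix $\rho\in\hat\fh^*$ and $\rho^\vee,\La_i^\vee\in\hat\fh$ such that $\pair{\rho}{\al_j^\vee}=\pair{\al_j}{\rho^\vee}=1$ and $\pair{\al_j}{\La_i^\vee}=\delta_{ij}$ for all $i,j\in\hat I$.

The symbols $\bN^\infty\subset\bZ^\infty\subset\bR^\infty$ denote sets of finitely supported sequences, and $\bR^l\subset\bR^\infty$ consists of those supported on $[1,l]$. Exponents in parentheses denote divided powers.

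\subsection{Semi-infinite words}

For a finite or infinite word $\bi=(i_1,i_2,\dots)$ in $\hat I$ put
\[w_k=s_{i_k}\cdots s_{i_1},\qquad \beta_k=w_{k-1}^{-1}\al_{i_k},\qquad n_k(\La)=\pair{\La}{\beta_k^\vee}\quad(\La\in\hat\fh^*).\]
For a word of length $m$ we call $w_m$ its \emph{product} and write $\bn(\La)=(n_1(\La),\dots,n_m(\La))$. If the word is reduced, then $\beta_1,\dots,\beta_m$ are the inversions of $w_m$. In an infinite reduced word every letter occurs infinitely often, because proper parabolic subgroups of $\hat W$ are finite.

\begin{definition}
A real root $\al+k\delta$ is \emph{upper} if $\al$ is a positive root of $\fg$ and \emph{lower} otherwise. An infinite word is \emph{semi-infinite} if all of its roots $\beta_k$ are upper.
\end{definition}

Such a word is reduced, since a non-reduced word has $\beta_j=-\beta_k$ for some $j,k$. For a dominant $\mu\ne0$ in the coroot lattice let $\tau_\mu\in\hat W$ be the translation $\al+k\delta\mapsto\al+(k-\pair\al\mu)\delta$. It preserves the set of upper roots, and its inversions are the upper roots $\al+k\delta$ with $0\le k<\pair\al\mu$. So if $\bj$ is a reduced word with product $\tau_\mu$, then $\bj\bj\bj\cdots$ is semi-infinite, and so is $\bj\bi$ for every semi-infinite $\bi$. We fix one translation $\tau=\tau_\mu$ with $\mu$ regular dominant.

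\subsection{The dual canonical basis}

The graded dual $A$ of $U$ is a commutative algebra with derivations $(\partial_i\psi)(u)=\psi(uF_i)$. Let $B\subset A$ be the dual canonical basis. We identify it with the crystal $B(\infty)$, with its usual and starred structures. We use the following property~\cite{K1,K2}.
\begin{itemize}
\item[(B1)] For $b\in B$ the number $\eps_i^*(b)$ is the largest $k$ with $\partial_i^kb\ne0$, and for this $k$ one has $\partial_i^{(k)}b=(\tilde e_i^*)^kb\in B$. The kernel of each power of $\partial_i$ is spanned by a subset of $B$.
\end{itemize}
Let $\bi$ be an infinite reduced word. Define $\nu_\bi(b)=(a_1,a_2,\dots)\in\bN^\infty$ by $a_1=\eps^*_{i_1}(b)$, $a_2=\eps^*_{i_2}(\partial_{i_1}^{(a_1)}b)$, and so on. For $a\in\bZ^\infty$ put $\wt a=-\sum a_k\al_{i_k}$ and
\[\sigma_k(a)=a_k+\sum_{j>k}\pair{\al_{i_j}}{\al_{i_k}^\vee}a_j,\quad \eps_i(a)=\max_{i_k=i}\sigma_k(a)\ge0,\quad \varphi_i(a)=\eps_i(a)+\pair{\wt a}{\al_i^\vee}.\]
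Let $\tilde f_i$ add $1$ to $a_k$ for the first $k$ attaining this maximum. If $\eps_i(a)>0$, let $\tilde e_i$ subtract $1$ from $a_k$ for the last such $k$. These operations are mutually inverse. Kashiwara's embedding theorem~\cite{K2,NZ} reads as follows.
\begin{itemize}
\item[(B2)] The map $\nu_\bi$ is injective, preserves $\wt$ and $\eps_i$, and commutes with the $\tilde f_i$. Its image is generated from $0$ by the $\tilde f_i$.
\end{itemize}
Apply (B2) to a word with $i_1=i$, for which $\sigma_1(a)=-a_1-\pair{\wt a}{\al_i^\vee}$. This gives
\begin{equation}\label{epsrec}
\eps_i^*(\tilde f_jb)=\eps_i^*(b)\quad(j\ne i),\qquad \eps_i^*(\tilde f_ib)=\max\bigl(\eps_i^*(b),-\varphi_i(\tilde f_ib)\bigr).
\end{equation}

For $c\in\bN^\infty$ let $F^{(c)}=\cdots F_{i_2}^{(c_2)}F_{i_1}^{(c_1)}$. The formula for the coproduct of divided powers shows that
\[A\to\bC[[x_1,x_2,\dots]],\qquad \psi\mapsto\sum_c\psi(F^{(c)})\,x^c,\]
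is a ring homomorphism. Set $\deg x_k=k$ and let $\initial\psi$ be the component of lowest degree of this series.

\begin{proposition}\label{initial}
For $b\in B$ we have $\initial b=x^{\nu_\bi(b)}$.
\end{proposition}
\begin{proof}
Let $a=\nu_\bi(b)$. By (B1) we have $b(F^{(a)})=1$. Suppose that $b(F^{(c)})\ne0$. We claim that
\begin{equation}\label{dominance}
\sum_{k>m}a_k\le\sum_{k>m}c_k\qquad\text{for all }m\ge0.
\end{equation}
Summing over $m$ then gives $\deg x^a\le\deg x^c$, with equality only for $c=a$.

We use a theorem of Kashiwara (\cite[\S3.1]{K2}, recalled in~\cite[\S2.8]{K4}). Let $L$ be an $E_i$-stable subspace of a quantized integrable highest weight module, spanned by a subset $B_L$ of the canonical basis. Then $\tilde e_iB_L\subset B_L\cup\{0\}$, and $\sum_kF_i^kL$ is spanned by the subset $\bigcup_k\tilde f_i^kB_L\setminus\{0\}$.

Let $h$ be the right side of~\eqref{dominance}. In a module with a very dominant highest weight let $L$ be the sum of the weight spaces of depth at most $h$. It is stable under all $E_j$, and $\sum_kF_i^kL$ inherits this property. Apply the theorem to $i=i_m,\dots,i_1$ in turn. We find that for every canonical basis element $b'$ occurring in $F_{i_1}^{(c_1)}F_{i_2}^{(c_2)}\cdots$, the element $\tilde e_{i_m}^{\max}\cdots\tilde e_{i_1}^{\max}b'$ has depth at most $h$. The anti-involution $*$ and the classical limit turn this into~\eqref{dominance}.
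\end{proof}

Since $\nu_\bi$ is injective, the initial parts of the elements of $\operatorname{span}B'$, where $B'\subset B$, span the space with basis $\{x^a\}_{a\in\nu_\bi(B')}$.

\subsection{Global Weyl modules}

The $\fg[z]$-module $W(\la)$ is generated by a vector $\bu_\la$ of $\fh$-weight $\la$ with the relations $\fn_+[z]\bu_\la=0$ and $F_i^{\la_i+1}\bu_\la=0$ for $i\in I$~\cite{CP}. Before the last relations are imposed, the vectors $F_i^{\la_i+1}\bu_\la$ are eigenvectors of $\fh\oplus\fn_+$. Hence the PBW theorem gives
\begin{equation}\label{presentation}
W(\la)=U\Big/\Bigl(U\cdot z\fn_+[z]+\sum_{i\in I}UF_i^{\la_i+1}\Bigr).
\end{equation}
We view the dual of every cyclic $U$-module as a subspace of $A$. The product in $R$ is dual to the maps $\bu_{\la+\la'}\mapsto\bu_\la\otimes\bu_{\la'}$, so $R=\bigoplus W(\la)^*s^\la$ is a subalgebra of $A\otimes\bC[P_+]$.

The endomorphism ring of $W(\la)$ is identified with its $\fh$-weight space of weight $\la$. It is a polynomial ring, and $W(\la)$ is free over it~\cite{CFK,Nao}. Therefore:
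\begin{itemize}
\item[(W)] For every nonzero $\bu\in W(\la)$ of $\fh$-weight $\la$ there is an isomorphism $W(\la)\simeq U\bu$ taking $\bu_\la$ to $\bu$.
\end{itemize}

Let $\bj$ be a reduced word of length $m$ with product $y$. We consider a module $M=U\bu_\La$ of one of two kinds. Either $M=V(\La)$ is an irreducible integrable highest weight $\hat\fg$-module, or $M=W(\la)$, $\La=\la$ and all roots of $\bj$ are upper. Put $\bu_{y\La}=F^{(\bn(\La))}\bu_\La$. In both cases $\La+\beta_k$ is not a weight of $M$, and neither is any of its Weyl conjugates. Hence
\begin{equation}\label{extremal}
F_{j_k}^{\,n_k(\La)+1}\bu_{w_{k-1}\La}=0\qquad(1\le k\le m).
\end{equation}
Also $\bu_{y\La}\ne0$. For $W(\la)$ this is seen by mapping it to the loop module of the irreducible $\fg$-module of highest weight $\la$, where $\bu_\la$ becomes an extremal vector.

\begin{lemma}\label{tails}
Suppose that $M^*$ is spanned by a subset $B_M\subset B$ and that the infinite word $\bj\bi$ is reduced. Then $(U\bu_{y\La})^*$ is spanned by a subset of $B$, and $\nu_\bi$ maps this subset onto $\{a:(\bn(\La),a)\in\nu_{\bj\bi}(B_M)\}$.
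\end{lemma}
\begin{proof}
The surjection $M^*\to(U\bu_{y\La})^*$ is the operator $\partial_{j_m}^{(n_m)}\cdots\partial_{j_1}^{(n_1)}$. Apply it to $b\in B_M$. By~\eqref{extremal}, before the $k$th step we have $\eps^*_{j_k}\le n_k$. By (B1) this step gives zero if the inequality is strict, and acts as $(\tilde e^*_{j_k})^{\max}$ otherwise.
\end{proof}

By (B1) the lemma applies to $V(\La)$, whose dual is spanned by the $b$ with $\eps_i^*(b)\le\pair{\La}{\al_i^\vee}$ for all $i\in\hat I$. Put $\fn(y)=\hat\fn_-\cap y\hat\fn_+$ and let $A^y\subset A$ be the annihilator of $U\fn(y)$.

\begin{lemma}\label{invariants}
We have $(U\bu_{yN\rho})^*\subset A^y$, with equality in any given weight for $N\gg0$. In particular, $A^y$ is spanned by a subset $B^y\subset B$.
\end{lemma}
\begin{proof}
The algebra $\fn(y)$ kills $\bu_{yN\rho}$, and $U/U\fn(y)\simeq U(\hat\fn_-\cap y\hat\fn_-)$. The map $U\to V(N\rho)$ is injective in a given weight for $N\gg0$. Conjugating by $y$, the same holds for the map $U(y\hat\fn_-)\to V(N\rho)$ defined by $\bu_{yN\rho}$.
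\end{proof}

The union of the algebras $\fn(\tau^p)$, $p\ge0$, is $z\fn_+[z]$. So~\eqref{presentation} and (B1) show that $W(\la)^*$ is spanned by
\[B(\la)=\{b\in B^\infty:\ \eps_i^*(b)\le\la_i\text{ for }i\in I\},\qquad\text{where } B^\infty=\bigcap_{p\ge0}B^{\tau^p}.\]
The compatibility of $W(\la)$ with the canonical basis is well known from the theory of extremal weight modules~\cite{K3,BN}. Our task is to determine $\nu_\bi(B(\la))$. Lemma~\ref{tails} and (W) give a self-similarity of this set.

\begin{corollary}\label{shift}
Let $\bi$ be semi-infinite and let $\bj$ be a reduced word with product $\tau_\mu$, $\mu$ dominant. If $a\in\nu_\bi(B(\la))$, then $(\bn(\la),a)\in\nu_{\bj\bi}(B(\la))$.
\end{corollary}

\section{Trails and polytopes}\label{trails}

Let $\check\fg$ be the Kac--Moody algebra Langlands dual to $\hat\fg$. Its weights lie in $\hat\fh$ and its simple roots are the $\al_i^\vee$. We denote its Chevalley generators by $e_i,f_i$ and its positive part by $\check\fn_+$. The following is a version of the trails of~\cite{BZ} with a free endpoint.

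\begin{definition}
Let $v\ne0$ be a vector of weight $\gamma$ in an integrable $\check\fg$-module. A \emph{trail} from $v$ along a word $\bi$ is a finitely supported sequence $c$ in $\bN$ for which $v_c=\cdots f_{i_2}^{(c_2)}f_{i_1}^{(c_1)}v$ is nonzero. For $a\in\bR^\infty$ put
\[d_k(c)=\Bigl\langle\al_{i_k},\gamma-\sum_{j<k}c_j\al_{i_j}^\vee\Bigr\rangle-c_k,\qquad [v]_\bi(a)=\min_c\sum_kd_k(c)a_k,\]
where the minimum is over all trails from $v$.
\end{definition}

By integrability, only finitely many linear forms take part in this minimum on each $\bR^l$.

We recall the loop realization of $\check\fg$~\cite[Theorems 7.4 and 8.3]{Kac}. There is a simply laced simple Lie algebra $\fs$ with a diagram automorphism $\sigma$ whose orbits on the nodes are indexed by $I$. If $\fg$ is simply laced, then $\fs\simeq\fg$ and $\sigma=1$. The derived algebra of $\check\fg$ modulo its center is the $\sigma$-twisted loop algebra in $\fs[z^{\pm1}]$. We normalize it so that $e_0\in\fs z^{-1}$. For $i\in I$, the elements $e_i$ and $f_i$ are the sums of the generators of $\fs$ over the orbit $i$.

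For $i\in I$ let $V_i$ be the fundamental $\fs$-module attached to one node of the orbit $i$, and let $v_i$ be its highest weight vector. Then $V_i[z^{\pm1}]$ is an integrable $\check\fg$-module of level zero, in which the weight of $v_i$ is the fundamental coweight $\omega_i^\vee\in\fh$.

\begin{definition}\label{polytope}
For a semi-infinite word $\bi$ and $\la\in P_+$ let
\[\Pi_\bi(\la)=\{a\in\bR^\infty:\ [v_i]_\bi(a)\ge0\ \text{ and }\ [f_iv_i]_\bi(a)\ge-\la_i\ \text{ for all }i\in I\}.\]
\end{definition}

For $a\in\bR^l$ this is a finite system of integral inequalities which are linear and homogeneous in $(\la,a)$.

\begin{example}
Let $\fg=\mathfrak{sl}_2$ and $\bi=(1,0,1,0,\dots)$. A trail in $\bC^2[z^{\pm1}]$ gains the term $a_k-a_{k+1}$ whenever it could apply $f_{i_k}$ but does not. A trail from $f_1v_1$ has the extra term $-a_1$. Thus $\Pi_\bi(\la)=\{\la_1\ge a_1\ge a_2\ge\cdots\}$, in agreement with $W(\la)=\operatorname{Sym}^{\la_1}(\bC^2[z])$.
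\end{example}

\begin{lemma}\label{splitting}
Let $\bj$ be a finite word with product $y$, let $\La\in\hat\fh^*$, and let $v$ have weight $\gamma$. Then
\[[v]_{\bj\bi}(\bn(\La),a)=\min_c\Bigl(\pair{\La}{\gamma-y^{-1}\wt v_c}+[v_c]_\bi(a)\Bigr),\]
where $c$ runs over the trails from $v$ along $\bj$.
\end{lemma}
\begin{proof}
A trail along $\bj\bi$ is a trail $c$ along $\bj$ followed by a trail from $v_c$ along $\bi$. Let $\gamma_k$ be the weight after $k$ steps of $c$. From $\gamma_k=\gamma_{k-1}-c_k\al_{j_k}^\vee$ and $w_k\La=w_{k-1}\La-n_k\al_{j_k}$ we get
\[\pair{w_{k-1}\La}{\gamma_{k-1}}-\pair{w_k\La}{\gamma_k}=n_k\bigl(\pair{\al_{j_k}}{\gamma_{k-1}}-c_k\bigr)=n_kd_k(c).\]
Now sum over $k$.
\end{proof}

We next interpret $[v]_\bi$ as a valuation. Let $K=\bC((\pi))$ and $O=\bC[[\pi]]$. For a complex vector space $M$, the valuation $\val$ of an element of $M\otimes K$ is the least valuation of its coordinates. The element is \emph{integral} if this is nonnegative. An element of $K^\times$ is \emph{positive} if its leading coefficient is a positive real number. The valuation of a sum of positive elements is the minimum of their valuations.

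Each $i\in\hat I$ gives an action of $SL_2(K)$ on $M\otimes K$ for every integrable $\check\fg$-module $M$. Let $Y_i(t)$ and $\bar s_i$ be the actions of $\left(\begin{smallmatrix}t&0\\1&t^{-1}\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
\begin{equation}\label{Y}
Y_i(t)=\exp(f_i/t)\,t^{\al_i}=\exp(te_i)\,\bar s_i\exp(e_i/t).
\end{equation}
For $t\in(K^\times)^l$ put $X(t)=Y_{i_l}(t_l)\cdots Y_{i_1}(t_1)$. The first formula in~\eqref{Y} gives $X(t)v=\sum_{c\in\bN^l}t^{d(c)}v_c$, and the map $c\mapsto d(c)\in\bZ^l$ is injective. Hence
\begin{equation}\label{generic}
\val X(t)v\ge[v]_\bi(a)\qquad\text{whenever }\val t=a\in\bZ^l.
\end{equation}
Equality holds for $t_k=r_k\pi^{a_k}$ with $r\in\bR_{>0}^l$ outside a proper algebraic subset. So we can choose a positive $t$ of valuation $a$ that gives equality for any prescribed countable set of vectors $v$. We call such a $t$ \emph{generic}.

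\section{The positive level picture}\label{positive}

In this section $\bi$ is any infinite reduced word. We describe $\nu_\bi(B^y)$ using highest weight modules of $\check\fg$. The first lemma is the geometric lifting of the crystal operators from~\cite{BK,N2}, with the valuations of the parameters recorded.

\begin{lemma}\label{moves}
Let $a\in\bZ^\infty$ and $a'=\tilde f_ia$. Take $l$ so large that the letter $i$ occurs in $i_1,\dots,i_l$ beyond the support of $a$. Consider the relation
\begin{equation}\label{move}
X(t')=\exp(\kappa e_i)\,X(t)\exp(\kappa'e_i),\qquad \kappa\in O,\quad\val\kappa'=\varphi_i(a'),
\end{equation}
with $t$ and $t'$ positive of valuations $a$ and $a'$. It can be solved for any given $t'$. It can also be solved for any given $t$, and in this case $\kappa'$ can be multiplied by an arbitrary positive real number.
\end{lemma}
\begin{proof}
We have
\[\exp(\kappa e_i)Y_i(t)=Y_i(t+\kappa)\exp\Bigl(\frac{\kappa\,e_i}{t(t+\kappa)}\Bigr),\quad \exp(\kappa e_i)Y_j(t)=Y_j(t)\exp\bigl(\kappa t^{-\pair{\al_j}{\al_i^\vee}}e_i\bigr)\]
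for $j\ne i$. For $t\in(K^\times)^l$ and $0\le k\le l$ put
\[T_k=\prod_{j>k}t_j^{\pair{\al_{i_j}}{\al_i^\vee}},\qquad D_k=\kappa^{-1}+\sum_{j>k,\ i_j=i}(t_jT_j)^{-1}.\]
If no $D_k$ vanishes, we can move $\exp(\kappa e_i)$ through $X(t)$. Its parameter equals $(D_kT_k)^{-1}$ when it reaches the $k$th factor, and the result is
\[\exp(\kappa e_i)X(t)=X(\tilde t\,)\exp\bigl((D_0T_0)^{-1}e_i\bigr),\qquad\tilde t_k=t_kD_{k-1}/D_k.\]
If $\val t=a$, then $\val(t_jT_j)=\sigma_j(a)$ for $i_j=i$, and $\val T_0=-\pair{\wt a}{\al_i^\vee}$.

Given $t'$, apply this to $t'$ with $\kappa=\pi^{\eps-1}$, where $\eps=\eps_i(a')\ge1$. All $D_k$ are positive. Let $k_0$ be the last index attaining $\eps_i(a')$. Then $\val D_k$ equals $1-\eps$ for $k\ge k_0$ and $-\eps$ for $k<k_0$. So $\val\tilde t=\tilde e_ia'=a$ and $-\val(D_0T_0)=\varphi_i(a')$.

Given $t$, put $\eps=\eps_i(a)$ and $S=\sum_{i_j=i}(t_jT_j)^{-1}$, so that $\val S=-\eps$. Take $\kappa^{-1}=-(1+r\pi)S$ with $r>0$. Then $\kappa\in O$, and
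\[-D_k=r\pi S+\sum_{j\le k,\ i_j=i}(t_jT_j)^{-1}\]
is positive. Let $k_0$ be the first index attaining $\eps_i(a)$. Then $\val D_k$ equals $1-\eps$ for $k<k_0$ and $-\eps$ for $k\ge k_0$, so $\val\tilde t=a'$. Finally, $\kappa'=(r\pi ST_0)^{-1}$ has valuation $\varphi_i(a)-1=\varphi_i(a')$.
\end{proof}

For a dominant integral $\gamma\in\hat\fh$ and $y\in\hat W$, let $v_{y\gamma}$ be an extremal vector of weight $y\gamma$ in the irreducible $\check\fg$-module of highest weight $\gamma$.

\begin{proposition}\label{cone}
\begin{enumerate}
\item[(a)] If $a\in\nu_\bi(B)$, then $[v_\gamma]_\bi(a)=0$ for every dominant $\gamma$.
\item[(b)] If $a\in\bZ^\infty$ and $[v_{\rho^\vee}]_\bi(a)\ge0$, then $a\in\nu_\bi(B)$.
\item[(c)] For $b\in B$ and $i\in\hat I$ we have $\eps_i^*(b)=-[f_iv_{\La_i^\vee}]_\bi(\nu_\bi(b))$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $e_iv=0$, then~\eqref{move} gives $\val X(t')v=\val X(t)v$. Taking first $t$ and then $t'$ generic and using~\eqref{generic}, we obtain
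\begin{equation}\label{invariance}
[v]_\bi(\tilde f_ia)=[v]_\bi(a)\qquad\text{whenever }e_iv=0.
\end{equation}
Together with (B2) this proves (a).

(b) The zero trail shows that $\sum a_k\ge0$, and we argue by induction on this sum. Suppose that $a\ne0$, and let $a_k$ be its last nonzero entry. Consider the trail that passes through $v_{w_1\rho^\vee},\dots,v_{w_{k-1}\rho^\vee}$ and then stops. It has $d_j=0$ for $j<k$ and $d_k=\pair{\beta_k}{\rho^\vee}>0$. Hence $a_k>0$ and $\eps_{i_k}(a)\ge\sigma_k(a)>0$. By~\eqref{invariance} the point $\tilde e_{i_k}a$ satisfies the hypothesis, and it has a smaller sum. So it lies in $\nu_\bi(B)$, and then so does $a$.

(c) Put $v=v_{\La_i^\vee}$ and $\Phi=[f_iv]_\bi$. Then $\Phi(0)=0$, and $\Phi(\tilde f_ja)=\Phi(a)$ for $j\ne i$ by~\eqref{invariance}. Let $a\in\nu_\bi(B)$ and $a'=\tilde f_ia$. Relation~\eqref{move} gives
\[\val X(t')f_iv=\val\bigl(X(t)f_iv+\kappa'X(t)v\bigr).\]
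For generic $t'$ this and (a) yield $\Phi(a')\ge\min(\Phi(a),\varphi_i(a'))$. For generic $t$ the two summands have valuations $\Phi(a)$ and $\varphi_i(a')$, and we can rescale $\kappa'$ so that their leading terms do not cancel. This yields the opposite inequality. Thus $-\Phi$ satisfies the recursion~\eqref{epsrec}.
\end{proof}

\begin{proposition}\label{coney}
Let $\bj$ be a finite word with product $y$ such that $\bj\bi$ is reduced. A point $a\in\bZ^\infty$ lies in $\nu_\bi(B^y)$ if and only if $[v_{y\rho^\vee}]_\bi(a)\ge0$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{splitting} to $\La=N\rho$ and $v=v_\gamma$ with $\gamma$ dominant. The first summand is $N\hgt(\gamma-y^{-1}\wt v_c)$. It vanishes if $v_c$ is proportional to $v_{y\gamma}$, which happens for some $c$, and otherwise it is at least $N$. There are finitely many $c$, so
\begin{equation}\label{limit}
[v_\gamma]_{\bj\bi}(\bn(N\rho),a)=[v_{y\gamma}]_\bi(a)\qquad\text{for }N\gg0.
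\end{equation}
If $a\in\nu_\bi(B^y)$, then $(\bn(N\rho),a)\in\nu_{\bj\bi}(B)$ for $N\gg0$ by Lemmas~\ref{tails} and~\ref{invariants}. So $[v_{y\rho^\vee}]_\bi(a)=0$ by Proposition~\ref{cone}(a).

Conversely, let $[v_{y\rho^\vee}]_\bi(a)\ge0$. By~\eqref{limit} and Proposition~\ref{cone}(b), for $N\gg0$ we have $(\bn(N\rho),a)=\nu_{\bj\bi}(b_N)$ with $b_N\in B$. Then Proposition~\ref{cone}(a) and~\eqref{limit} give $[v_{y\La_i^\vee}]_\bi(a)=0$ for all $i\in\hat I$.

Now apply Lemma~\ref{splitting} to $v=f_iv_{\La_i^\vee}$. The first summand is $N(\hgt(\La_i^\vee-y^{-1}\wt v_c)-1)$. It is nonnegative unless $v_c$ is proportional to $v_{y\La_i^\vee}$, and in that case the two summands add up to $-N$. The second summand does not depend on $N$. So Proposition~\ref{cone}(c) gives $\eps_i^*(b_N)\le N$ for $N\gg0$. Thus $b_N\in V(N\rho)^*$, and Lemmas~\ref{tails} and~\ref{invariants} show that $a\in\nu_\bi(B^y)$.
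\end{proof}

\section{A degeneration of the semi-infinite flag variety}\label{new}

From now on $\bi$ is semi-infinite. Proposition~\ref{coney} applies to every $y=\tau^p$ and gives
\begin{equation}\label{infinite}
\nu_\bi(B^\infty)=\{a\in\bZ^\infty:\ [v_{\tau^p\rho^\vee}]_\bi(a)\ge0\text{ for all }p\ge0\}.
\end{equation}
The main result of this section is the following.

\begin{theorem}\label{main}
For every $\la\in P_+$ we have $\nu_\bi(B(\la))=\Pi_\bi(\la)\cap\bZ^\infty$.
\end{theorem}

We begin by moving the conditions in~\eqref{infinite} to level zero. The triangular decomposition of $\fs$ splits the twisted loop algebra as $\fm_-\oplus\fl\oplus\fm_+$. Here $\fm_+$ (resp.\ $\fm_-$) is the sum of the root spaces of the $\beta^\vee$ with $\beta$ upper (resp.\ lower), and $\fl\cap\check\fn_+$ is the sum of the positive imaginary root spaces. We need two observations.
\begin{itemize}
\item[(L1)] The algebra $\fm_+$ kills each $v_i$, and $\fl\cap\check\fn_+$ multiplies $v_i$ by elements of $z^{-1}\bC[z^{-1}]$. No nonzero element of $\fm_-\oplus\fl$ kills all the $v_i$.
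\item[(L2)] The algebra $(\fl\oplus\fm_+)\cap\check\fn_+$ kills $v_{\tau^p\rho^\vee}$ for all $p\ge0$. A given root vector in $\fm_-$ does not kill $v_{\tau^p\rho^\vee}$ for $p\gg0$.
\end{itemize}
For the last claim of (L1), note that the coefficient of each power of $z$ is an eigenvector of $\sigma$. If it kills the $v_i$, then it kills the highest weight vectors of all fundamental $\fs$-modules, so it lies in the positive nilpotent subalgebra of $\fs$. For (L2), note that $\tau^{-p}$ keeps positive upper roots and positive imaginary roots positive, and that it makes any given lower root negative for $p\gg0$.

Let $\mathcal N$ be the prounipotent group whose Lie algebra is the completion of $\check\fn_+\otimes K$ with respect to height. It acts on highest weight modules and, $K((z^{-1}))$-linearly, on $V_i\otimes K((z^{-1}))$. In these completed spaces an element is called integral if all its coefficients lie in $O$. It is \emph{bounded} if it becomes integral after multiplication by a power of $\pi$.

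\begin{theorem}\label{key}
For $t\in(K^\times)^l$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X(t)v_{\tau^p\rho^\vee}$ is integral for all $p\ge0$.
\item[(ii)] $X(t)v_i$ is integral for all $i\in I$.
\end{enumerate}
If they hold, then $X(t)=g_0\bar wg_1$, where $\bar w=\bar s_{i_l}\cdots\bar s_{i_1}$, the elements $g_0,g_1$ lie in $\mathcal N$, $\log g_0$ is integral, and $\log g_1$ has all its components in $\fm_+\otimes K$.
\end{theorem}
\begin{proof}
Write $X=X(t)$ and $w=w_l$. The group $\mathcal N$ is the product of a subgroup normalized by $\bar s_i$ and the subgroup $\exp(Ke_i)$. So the second formula in~\eqref{Y} and induction on $l$ give $X=g\bar wg'$. Here $g\in\mathcal N$, and $g'$ is a product of exponentials of root vectors for $\beta_1^\vee,\dots,\beta_l^\vee$. These root vectors lie in $\fm_+\cap\check\fn_+$.

Factor $g=\exp(\xi)\exp(\eta)\exp(\zeta)$ according to the graded decomposition
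\[\check\fn_+=(\check\fn_+\cap w\fm_-)\oplus(\check\fn_+\cap\fl)\oplus(\check\fn_+\cap w\fm_+).\]
The middle summand is $\bar w$-stable. The last one lies in $w(\fm_+\cap\check\fn_+)$: if $\beta$ were a negative upper root with $w\beta>0$, then $-\beta$ would be a lower inversion of $w$. Thus $X=g_0\bar wg_1$, where $g_0=\exp(\xi)\exp(\eta)$ and $g_1=\bar w^{-1}\exp(\zeta)\bar wg'$ has the required form. By (L1) and (L2),
\begin{align}
Xv_{\tau^p\rho^\vee}&=\exp(\xi)\,\bar wv_{\tau^p\rho^\vee},\label{first}\\
Xv_i&=\exp(\xi)\exp(\eta)\,\bar wv_i=h_i\exp(\xi)\,\bar wv_i,\label{second}
\end{align}
for some series $h_i\in1+z^{-1}K[[z^{-1}]]$. Let $\xi_k$ and $\eta_k$ be the components of height $k$.

Assume (ii), and suppose that $\xi_j,\eta_j$ are integral for $j<k$. Consider the component of~\eqref{second} that lies $k$ steps above $\bar wv_i$ in height. It equals $(\xi_k+\eta_k)\bar wv_i$ plus integral terms. So $(\xi_k+\eta_k)\bar wv_i$ is integral for all $i$. By (L1), the map taking $\xi_k+\eta_k$ to this collection of vectors is injective, and it is defined over $\bC$. Hence $\xi_k$ and $\eta_k$ are integral. By induction $\xi$ and $\eta$ are integral. This proves the last claim of the theorem and, by~\eqref{first}, also (i).

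Assume (i). By (L2), for each $k$ the action on $\bar wv_{\tau^p\rho^\vee}$ is injective on the height $k$ part of $\check\fn_+\cap w\fm_-$ when $p\gg0$. So the same induction, applied to~\eqref{first}, shows that $\xi$ is integral. Formula~\eqref{first} says nothing about $\eta$. To control $h_i$ we use that $X$ and $X^{-1}$ act on $V_i\otimes K((z^{-1}))$ by matrices of Laurent \emph{polynomials} in $z$, and therefore preserve bounded vectors. By~\eqref{second},
\[h_i\,\bar wv_i=\exp(-\xi)Xv_i,\qquad h_i^{-1}v_i=X^{-1}\exp(\xi)\,\bar wv_i.\]
Hence both $h_i$ and $h_i^{-1}$ are bounded. On bounded series, the least valuation of a coefficient is additive under multiplication, because $\bC[[z^{-1}]]$ is a domain. For $h_i$ and for $h_i^{-1}$ it is at most $0$, since their constant terms equal $1$. The two values add up to $0$, so both vanish. Thus $h_i$ is integral, and~\eqref{second} gives (ii).
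\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Applying Theorem~\ref{key} to a generic $t$, we turn~\eqref{infinite} into
\begin{equation}\label{levelzero}
\nu_\bi(B^\infty)=\{a\in\bZ^\infty:\ [v_i]_\bi(a)\ge0\text{ for all }i\in I\}.
\end{equation}

Let $a$ be a lattice point of $\Pi_\bi(\la)$. Then $a=\nu_\bi(b)$ with $b\in B^\infty$. Take a generic $t$ of valuation $a$ and write $X(t)=g_0\bar wg_1$ as in Theorem~\ref{key}. For $i\in I$ let $\chi$ be the coefficient of $e_i$ in $\log g_1$. Then
\[g_1f_iv_i\in f_iv_i+\bigl(\chi+z^{-1}K[[z^{-1}]]\bigr)v_i,\qquad g_1f_iv_{\La_i^\vee}=f_iv_{\La_i^\vee}+\chi v_{\La_i^\vee}.\]
The operator $g_0\bar w$ and its inverse preserve integrality. So the first formula and $[f_iv_i]_\bi(a)\ge-\la_i$ give $\val\chi\ge-\la_i$. The second formula and Proposition~\ref{cone}(c) then give $\eps_i^*(b)=-\min(0,\val\chi)\le\la_i$. Hence $b\in B(\la)$.

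Conversely, let $a\in\nu_\bi(B(\la))$. Then $[v_i]_\bi(a)\ge0$ by~\eqref{levelzero}. Let $\bj$ be a reduced word with product $\tau$. Corollary~\ref{shift} and~\eqref{levelzero} for the word $\bj\bi$ give $[v_i]_{\bj\bi}(\bn(\la),a)\ge0$. The letter $i$ occurs in $\bj$ because $\tau$ has infinite order, so some trail from $v_i$ along $\bj$ ends at $f_iv_i$. Since $\tau\la-\la\in\bZ\delta$, we have $\pair{\la}{\omega_i^\vee-\tau^{-1}(\omega_i^\vee-\al_i^\vee)}=\la_i$. Lemma~\ref{splitting} now gives $\la_i+[f_iv_i]_\bi(a)\ge0$.
\end{proof}

\begin{corollary}\label{basis}
The vectors $F^{(a)}\bu_\la$ with $a\in\Pi_\bi(\la)\cap\bZ^\infty$ form a basis in $W(\la)$. In particular,
\[\operatorname{ch}W(\la)=\sum_{a\in\Pi_\bi(\la)\cap\bZ^\infty}e^{\la+\wt a},\]
and the degree in $z$ is the linear function $\sum_{i_k=0}a_k$.
\end{corollary}
\begin{proof}
In each weight, Theorem~\ref{main} and Proposition~\ref{initial} show that the pairing of these vectors with $B(\la)$ is a square matrix which is unitriangular with respect to $\deg x^a$.
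\end{proof}

The lattice points of all dilations $\Pi_\bi(N\la)$ are nonnegative. So $\Pi_\bi(\la)$ lies in the positive orthant, and $\Pi_\bi(\la)\cap\bR^l$ is a face of it. This face is a rational polyhedron containing $0$. It has finitely many lattice points, because the $F_i$ act locally nilpotently on $W(\la)$. Hence it is a polytope.

Let $\Gamma_\bi\subset P_+\times\bZ^\infty$ be the semigroup of all $(\la,a)$ with $a\in\Pi_\bi(\la)$. It is saturated, so $\bC[\Gamma_\bi]$ is a normal domain. By the toric variety of $\Pi_\bi(\la)$ we mean the $\Proj$ of the part of $\bC[\Gamma_\bi]$ in degrees $\bN\la$.

\begin{corollary}\label{degen}
The elements $bs^\la$, $b\in B(\la)$, form a sagbi basis of $R$, and $\initial R=\bC[\Gamma_\bi]$. There is a $P_+$-graded $\bC[q]$-algebra, free as a module, whose fiber at $q=0$ is $\bC[\Gamma_\bi]$ and whose other fibers are isomorphic to $R$. Consequently, the toric variety of $\Pi_\bi(\la)$ is a flat degeneration of $\bQ_\la$ over $\mathbb A^1$.
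\end{corollary}
\begin{proof}
The first claim follows from Proposition~\ref{initial} and Theorem~\ref{main}. For $(\la,a)\in\Gamma_\bi$ let $b_{\la,a}\in R$ be the corresponding basis element. Initial parts are multiplicative, so $b_{\la,a}b_{\la',a'}$ equals $b_{\la+\la',a+a'}$ plus a combination of elements $b_{\la+\la',a''}$ with $\deg x^{a''}>\deg x^{a+a'}$. Hence the elements $q^{-\deg x^a}b_{\la,a}$ form a $\bC[q]$-basis of a subalgebra of $R[q^{\pm1}]$ with the stated fibers. Now take the $\Proj$ of its part in degrees $\bN\la$.
\end{proof}

The semi-infinite Schubert varieties are indexed by $y\in\hat W$, and right multiplication of $y$ by a translation does not change them up to isomorphism. We may therefore assume that $y$ is an element of the finite Weyl group times a dominant translation, so that all its inversions are upper. The Schubert variety in $\bQ_\la$ is then $\Proj\bigoplus_N(U\bu_{yN\la})^*$, see~\cite{KNS,Kat}. For large $p$ every inversion of $y$ is an inversion of $\tau^p$. Hence there is a semi-infinite word $\bi$ with $w_m=y$ for some $m$.

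\begin{corollary}\label{schubert}
For such a word, the family of Corollary~\ref{degen} restricts to a flat degeneration of the Schubert variety of $y$. The limit is the toric variety of the face of $\Pi_\bi(\la)$ given by $a_k=n_k(\la)$ for $k\le m$.
\end{corollary}
\begin{proof}
By~\eqref{extremal}, the first $k-1$ of these equations imply $a_k\le n_k(\la)$, so the equations do define a face. By the proof of Lemma~\ref{tails}, the ideal of the Schubert variety is spanned by the $b_{N\la,a}$ with $a$ outside the $N$th dilation of the face. The quotient of the family by the $\bC[q]$-span of the corresponding rescaled elements is free. Its special fiber is the toric ring of the face.
\end{proof}

\section{Semi-infinite Gelfand--Tsetlin polytopes}\label{GT}

Let $\fg=\mathfrak{sl}_n$, $\hat I=\bZ/n$ and $i_k=k\bmod n$. For $j\in[1,n-1]$, the $j$th \emph{column} is the set of integers congruent to $j$ modulo $n-1$. If $k$ lies in the $j$th column, then $\beta_k\equiv\al_1+\dots+\al_j$ modulo $\delta$. So the word is semi-infinite and $n_k(\la)=N_j=\la_1+\dots+\la_j$. The element $w_{n(n-1)}$ is the translation $\tau_{n\omega_1^\vee}$.

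Given $a\in\bR^\infty$, extend it to all $k\le0$ by setting $a_k=N_j$ on the $j$th column, and put
\[m_k=a_k-a_{k+n-1}\qquad(k\in\bZ).\]
The map $a\mapsto m$ is an affine bijection, respecting lattice points in both directions, onto the set of finitely supported functions that vanish for $k<2-n$ and have column sums $N_1,\dots,N_{n-1}$. The \emph{mass} of a set of integers is the sum of the $m_k$ over it. As in the introduction, a \emph{path} is a doubly infinite increasing sequence of integers with steps $n-1$ or $n$.

\begin{theorem}\label{typeA}
A point $a$ lies in $\Pi_\bi(\la)$ if and only if all $m_k\ge0$ and, for each $p\in[1,n-1]$, any $n-p$ pairwise disjoint paths have total mass at most $N_p+\dots+N_{n-1}$.
\end{theorem}
\begin{proof}
Here $V_p=\bigwedge^p\bC^n$. Up to a sign and a power of $z$, a basis vector of $V_p[z^{\pm1}]$ is given by the set $H\subset\bZ/n$ of its $n-p$ missing indices, which we call holes. The operator $f_k$ moves a hole from $k+1$ to $k$, and it gives zero unless $k+1\in H$ and $k\notin H$. A \emph{history} is a sequence $(H_k)_{k\in\bZ}$ in which each $H_k$ either equals $H_{k-1}$ or is obtained from it by $f_k$. We view a trail as a history with no moves at times $k\le0$.

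Say that a hole is \emph{called} at time $k$ if it occupies position $k+1$ in $H_{k-1}$. It is next called at time $k+n-1$ if it moves, and at time $k+n$ if it stays. Attach to the hole the path formed by the numbers $k-(n-1)$, where $k$ runs over its calls. The position of a hole and the time of its next call determine each other. So this is a bijection between histories and families of $n-p$ disjoint paths.

Consider a trail. We have $d_k=0$ if a move occurs at time $k$. Otherwise a hole at $k+1$ contributes $1$ to $d_k$ and a hole at $k$ contributes $-1$. Therefore $\sum d_ka_k$ is the sum of $a_k-a_{k+1}$ over the times $k\ge1$ at which a called hole stays, with an extra term $-a_1$ if $1\in H_0$. On the other hand, if a hole has its first positive call at time $k_0$, then the mass of its path telescopes to
\[a_{k_0-n+1}-\sum_{\text{it stays at time }k\ge1}(a_k-a_{k+1}).\]
For a hole starting at $j\in[2,n]$ we have $k_0=j-1$, and the first term is $N_{j-1}$. For $j=1$ we have $k_0=n$, and the first term is $a_1$. Setting $N_0=0$, we conclude that
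\[\sum_kd_ka_k=\sum_{j\in H_0}N_{j-1}-(\text{total mass of the paths}).\]
The sum on the right equals $N_p+\dots+N_{n-1}$ for trails from $v_p$, and it is smaller by $\la_p$ for trails from $f_pv_p$. So every inequality in Definition~\ref{polytope} is one of the path inequalities. This proves the ``if'' part.

For the converse, by rationality and homogeneity we may assume that $a$ is a lattice point of $\Pi_\bi(\la)$. Take $n-p$ disjoint paths, and translate both the paths and $m$ by a large multiple $T$ of $n(n-1)$. By Corollary~\ref{shift} and Theorem~\ref{main}, the translated function again comes from a point of $\Pi_\bi(\la)$. Any set of holes can be reached from any other set of the same size in bounded time. So we can alter the history before time $T/2$ to make it start at $v_p$, and we can drop all its very late moves. Neither change affects the total mass. The result is a trail from $v_p$, which gives the required inequality.

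Finally, $n-1$ disjoint paths can cover all integers except a given $k$: take the step $n$ from each of $k-n+1,\dots,k-1$ and the step $n-1$ elsewhere. So the inequalities with $p=1$ give $m_k\ge0$.
\end{proof}

Order the integers by $k\preceq k'$ if $k'-k\in\bN(n-1)+\bN n$. Every finite chain lies on a path, and every column is a chain. Let $\tilde Q$ be the poset which~\cite[Section 4]{FMP} attaches to the Grassmannian of $p$-planes in $\bC^n$. It is shown there that the Sottile--Sturmfels degeneration is the toric variety of the order polytope of $\tilde Q$.

\begin{corollary}\label{grass}
For every $p\in[1,n-1]$, the polytope $\Pi_\bi(\omega_p)$ is the order polytope of $\tilde Q$. Thus the degeneration of $R$ given by the word $\bi$ induces the Sottile--Sturmfels degeneration on each subring $\bigoplus_NW(N\omega_p)^*$.
\end{corollary}
\begin{proof}
By Theorem~\ref{typeA}, a lattice point of $\Pi_\bi(N\omega_p)$ is a multiset of integers $k\ge2-n$ with $N$ elements in each of the columns $p,\dots,n-1$, no other elements, and no chain of more than $N$ elements (counted with multiplicity). The inequalities for several paths follow from these conditions. Removing the minimal elements repeatedly splits such a multiset into $N$ antichains, and each of them must meet each of these columns once. Conversely, any sum of $N$ such antichains satisfies the conditions.

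The elements $j+(h_j-1)(n-1)$, where $j\in[p,n-1]$ and $h_j\ge0$, form an antichain exactly when
\[h_p\ge h_{p+1}\ge\dots\ge h_{n-1}\ge h_p-p.\]
The corresponding point $a$ is the indicator vector of the indices $j+(r-1)(n-1)$ with $1\le r\le h_j$. In~\cite{FMP} the poset $\tilde Q$ is realized on a cylinder: its elements $q_{r,j}$ carry the product order modulo the identification $q_{r,j}=q_{r+p,j-(n-p)}$. The elements $q_{r,j+1}$ with $r\ge1$ and $j\in[p,n-1]$ form a set of representatives. Match $q_{r,j+1}$ with the index $j+(r-1)(n-1)$. The displayed inequalities then describe exactly the finite order ideals of $\tilde Q$.
\end{proof}

\begin{remark}
The face of $\Pi_\bi(\la)$ on which $a_k=0$ for all $k$ divisible by $n$ corresponds to the part of $W(\la)$ of degree zero, which is the irreducible $\mathfrak{sl}_n$-module. This face is Nakashima's realization of its crystal~\cite{N1}, that is, the Gelfand--Tsetlin polytope in other coordinates. This explains the title of the section.
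\end{remark}

\begin{example}\label{five}
Let $n=5$ and $\la=\omega_1+\omega_3$, so that $(N_1,\dots,N_4)=(1,1,2,2)$. Let $m$ be the indicator function of $\{0,6,7,8,9,15\}$. It has the right column sums. The only relations among its elements are $0\prec8,9,15$ and $6,7\prec15$. Hence $j$ disjoint paths have mass at most $\min(2j,j+2)$, and $m$ is a lattice point of $\Pi_\bi(\la)$.

A sum of lattice points of $\Pi_\bi(\omega_1)$ and $\Pi_\bi(\omega_3)$ is a union of antichains of sizes $4$ and $2$. The only antichain of size $4$ here is $\{6,7,8,9\}$, and its complement is a chain. So $m$ is not such a sum. For this degeneration the Pl\"ucker coordinates form a sagbi basis for each Grassmannian, but not for the complete flag variety.
\end{example}

\end{document}
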